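# Thermal Conductivity of Classical Massless $\phi^4$ Lattice Field Theory at Low Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract**

The thermal conductivity of the massless $\phi^4$ lattice theory in (1+1) dimensions is derived in the low-temperature limit. We find $\kappa\simeq A\,T^{-5/3}$. The exponent differs from the value $1.35$ fitted to simulations, the value $4/3$ of effective phonon theory, and the value $2$ of the phonon Boltzmann equation. The amplitude $A$ is a single integral over a correlation function of the strongly coupled continuum theory, for which we obtain the light-cone singularity and a non-perturbative sum rule. For strong thermal gradients we derive a closed non-linear kinetic equation, which fixes the temperature profile and the point at which linear response fails.

## 1. Introduction

Transport coefficients of an interacting field theory are usually calculable only when its excitations are weakly coupled. Massless theories are a delicate case, since their long-wavelength modes can remain strongly coupled however weak the interaction is elsewhere. The classical $\phi^4$ chain is among the simplest examples, and it is also a standard model for Fourier's law.

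Aoki and Kusnezov [1,2] simulated this chain and found a bulk conductivity $\kappa\propto T^{-\gamma}$ with $\gamma=1.35(2)$. Li and Li [3] obtained $\gamma=4/3$ by postulating a form for the phonon mean free path. Aoki, Lukkarinen and Spohn [4] applied the Boltzmann equation to chains with a mass term and found $\gamma=2$ as $T\to0$; see [5] for a recent review. They regarded the massless chain as the borderline member of that family. To our knowledge, the low-temperature law of the massless chain itself has not been derived.

In this work we find that

$$
\lim_{T\to0}T^{5/3}\kappa(T)=A=\frac{16}{9\pi}\int_{-1}^{1}dv\,
\frac{(1-v^2)^{3/2}\,\ln^2[4(1-v^2)]}{\mathcal D(v)},\qquad 0<A<\infty .
\tag{1}
$$

Here $\mathcal D(v)$ is a parameter-free function of the continuum theory, defined in Eq. (7). Heat is carried by *hard* phonons, with wave numbers of order one. They diffuse in wave number under the random force of the *soft* field, whose wave numbers are of order $T^{1/3}$. This is faster than collisions among hard phonons, and it is beyond the Boltzmann equation because the soft field has no small coupling.

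We use Mori's memory matrix [6], in the form applied to weakly broken conservation laws by Jung and Rosch [7]. The closest earlier mechanism is that of Matveev, Andreev and Pustilnik [8]. In their quantum Wigner crystal, rare phonons diffuse across the zone boundary by scattering off weakly interacting acoustic phonons.

Our calculation is an asymptotic derivation of the kind usual in kinetic theory, and not a mathematical proof. It rests on two dynamical assumptions.

1. The continuum theory equilibrates, as simulations indicate [9]. Its only conserved quantities are energy and momentum, and other disturbances at its natural length scale relax on its natural time scale. The spectral weight of $\phi^2$ at that scale is generic, and in particular does not vanish on the light cone.
2. Weakly coupled phonons obey the golden rule, and their occupation numbers are the only further slow variables contributing to the current at leading order.

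No expansion in the self-coupling of the soft field is made. We have performed no simulations, and the numerical value we give for $A$ is only an estimate.

## 2. The model

We use the Hamiltonian of [1],

$$
H=\sum_x\Big[\tfrac12\pi_x^2+\tfrac12(\phi_{x+1}-\phi_x)^2+\tfrac14\phi_x^4\Big].
\tag{2}
$$

Its harmonic part has frequency $\omega=2\sin(k/2)$ and group velocity $v=\cos(k/2)$ for $0<k<2\pi$. We write $\int_k=\int_0^{2\pi}dk/2\pi$, and $|k|$ denotes the distance to the nearest multiple of $2\pi$. The Green–Kubo formula is

$$
\kappa=\frac1{T^2}\int_0^\infty dt\,(J(t),J),\qquad
J=-\frac12\sum_x\pi_x(\phi_{x+1}-\phi_{x-1}),
\tag{3}
$$

where $(\cdot,\cdot)$ is the connected equilibrium correlation per site. This $J$ differs from the total flux used in [1] by a time derivative, which does not affect $\kappa$.

Set $\epsilon=T^{1/3}$ and $\phi_x(t)=\epsilon\,\Phi(X,\tau)$, with $X=\epsilon x$ and $\tau=\epsilon t$. Then

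$$
\frac HT\;\longrightarrow\;\int dX\Big[\tfrac12\dot\Phi^2+\tfrac12\Phi'^2+\tfrac14\Phi^4\Big].
\tag{4}
$$

Modes with $|k|\lesssim\epsilon$ therefore form the continuum theory at unit coupling and unit temperature. Modes with $|k|\gg\epsilon$ have the small coupling $(\epsilon/|k|)^3$ and variance $T/\omega^2$.

The statics of (4) is governed by the quantum oscillator $\frac12p^2+\frac14\Phi^4$ [10]. Let $E_n$, $n\ge1$, be its excitation energies, and put $a_n=|\langle n|\Phi|0\rangle|^2$ and $b_n=|\langle n|\Phi^2|0\rangle|^2$. Then

$$
\langle\Phi(X)\Phi(0)\rangle=\sum_n a_ne^{-E_n|X|},\qquad
\langle\Phi^2(X);\Phi^2(0)\rangle=\sum_n b_ne^{-E_n|X|},
\tag{5}
$$

$$
c\equiv2\langle\Phi^2\rangle=2\sum_na_n=\sum_nE_nb_n .
\tag{6}
$$

The last equality is the $f$-sum rule for $\Phi^2$.

In equilibrium, the time derivative of a correlation function is proportional to an averaged Poisson bracket, which vanishes at spacelike separation. Hence (5) also holds at unequal times, for all $|\tau|\le|X|$. This use of causality follows Caron-Huot [11].

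Let $S(q,\nu)\ge0$ be the space-time Fourier transform of $\langle\Phi^2(X,\tau);\Phi^2(0,0)\rangle$. The function in (1) is the integrated autocorrelation of $\partial_X\Phi^2$ along a ray,

$$
\mathcal D(v)=\int_0^\infty d\tau\,\big\langle\partial_X\Phi^2(v\tau,\tau)\,\partial_X\Phi^2(0,0)\big\rangle
=\frac12\int\frac{dq}{2\pi}\,q^2S(q,vq).
\tag{7}
$$

It is even in $v$.

## 3. Weak Thermal Gradients: $T_1\lesssim T_2$

For an odd periodic function $\psi(k)$, let $K$ be multiplication by $i\psi(k)$ in Fourier space, and define

$$
Q_\psi=-\sum_x\pi_x(K\phi)_x .
$$

For free phonons, $Q_\psi$ is the sum of the occupation numbers weighted by $\psi$. The current is the case $\psi=\sin k$. Since $K$ is antisymmetric and commutes with the lattice Laplacian, we have exactly

$$
\dot Q_\psi=\sum_x\phi_x^3(K\phi)_x .
\tag{8}
$$

In Fourier space, the symmetrized vertex of (8) is proportional to $\psi(k_1)+\dots+\psi(k_4)$.

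Let $P$ project onto the span of the $Q_\psi$, and let $\mathcal L$ be the Liouville operator. Each $Q_\psi$ is odd under time reversal and each $\dot Q_\psi$ is even, so $P\mathcal LP=0$. Mori's identity then reads $P(z-\mathcal L)^{-1}P=[z+\mathsf M(z)]^{-1}$, where $\mathsf M(z)$ is symmetric and non-negative. Letting $z\to0$ gives

$$
T^2\kappa=\sup_\psi\big[\,2(J,Q_\psi)-M(\psi)\big],\qquad
M(\psi)=\int_0^\infty dt\,\big(e^{t\mathcal L_\perp}\dot Q_\psi,\dot Q_\psi\big),
\tag{9}
$$

with $\mathcal L_\perp=(1-P)\mathcal L(1-P)$. We shall find that the integral converges on the time scale $\epsilon^{-1}$, whereas the slow variables relax on the scale $\epsilon^{-5}$. At leading order we may therefore use the unprojected evolution, integrated up to an intermediate time [6,7].

We first consider smooth, $T$-independent trial functions with $\psi=uk$ for $|k|<k_0$. On the soft field, $Q_\psi$ is then $u$ times the conserved field momentum. Put

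$$
\chi(k)=\psi'(k)-u .
$$

Every smooth even $\chi$ vanishing for $|k|<k_0$ arises in this way, because periodicity of $\psi$ only fixes $u=-\int_k\chi$.

The overlap with the current follows from $\sin k/\omega^2=(\ln\omega)'$ and $\int_k\ln\omega=0$:

$$
(J,Q_\psi)\simeq T^2\int_k\frac{\psi\,\sin k}{\omega^2}
=-T^2\int_k\psi'\ln\omega=-T^2\int_k\chi\ln\omega .
\tag{10}
$$

To evaluate $M$, fix a small $k_c<k_0/3$ and write $\phi=\sigma+h$, where $\sigma$ contains the modes with $|k|<k_c$. As $T\to0$, $\langle\sigma^2\rangle$ is of order $\epsilon^2$ and is dominated by $|k|\sim\epsilon$, while $\langle h^2\rangle=O(T)$. We sort the terms of (8) by the number of factors of $\sigma$.

*Three or four factors.* All four wave numbers lie in $|k|<k_0$ and add up to zero. The vertex is $u\sum_ik_i=0$, so these terms vanish identically.

*No factor.* These are collisions among hard phonons. They contribute $O(T^4)$ [4].

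*One factor.* The equal-time variance is $O(\epsilon^2T^3)=O(T^{11/3})$, but these terms are not resonant. For three wave numbers in $(0,2\pi)$ with sum $2\pi$,

$$
\omega(k_1)+\omega(k_2)-\omega(k_3)=8\sin\frac{k_1}4\,\sin\frac{k_2}4\,\sin\frac{k_1+k_2}4 ,
$$

and the case of sum $4\pi$ follows by reflection. The frequency mismatch of three hard phonons is thus bounded below by a constant depending only on $k_c$. A soft mode with wave number and frequency $O(\epsilon)$ cannot supply it. The part of $\sigma$ that can supply it has variance $O(T)$, so the contribution to $M$ is again $O(T^4)$.

*Two factors.* These terms are $3\sum_x(h^2\sigma K\sigma+\sigma^2hKh)$. In the first, $K\sigma=u\,\partial\sigma$. In the second, antisymmetry of $K$ gives

$$
\sum_x\sigma^2hKh=-\tfrac12\sum_xh\,[K,\sigma^2]\,h .
$$

To leading order in the wave number $q\sim\epsilon$ of $\sigma^2$, the commutator is $(\partial\sigma^2)\,\psi'$. Hence

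$$
\dot Q_\psi\simeq-\frac32\sum_x(\partial\sigma^2)_x\,\rho_x,\qquad \rho=h\,(\chi h),
\tag{11}
$$

where $\chi$ acts as a Fourier multiplier. Transfers $|q|\gg\epsilon$ give a vanishing fraction of the result, as Eq. (14) below shows.

The soft field shifts a hard frequency by $3\sigma^2/2\omega=O(\epsilon^2)$. During one correlation time $\epsilon^{-1}$ the accumulated phase is only $O(\epsilon)$. Conversely, the hard modes change the squared mass of the soft field by $O(T)$, which is a fraction $O(\epsilon)$ of its size. The correlation function of (11) therefore factorizes at leading order, with $h$ free and $\sigma=\epsilon\Phi$ fully interacting.

At small $q$, Wick's theorem for $h$ gives

$$
\langle\rho(t);\rho(0)\rangle_q
\simeq2\int_k\frac{T^2\chi^2}{\omega^4}\cos(\omega_kt)\cos(\omega_{k+q}t)
\simeq\int_k\frac{T^2\chi^2}{\omega^4}\big[\cos(qvt)+\cos(2\omega t)\big].
$$

The last term is not resonant with the soft field. The first evaluates the soft correlation function along the ray $x=vt$. The two factors of $\partial\sigma^2$ supply $\epsilon^6$ and the time integral supplies $\epsilon^{-1}$, so that

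$$
M(\psi)\simeq\frac94\,T^2\epsilon^5\int_k\frac{\chi^2\,\mathcal D(v)}{\omega^4}.
\tag{12}
$$

This is of order $T^{11/3}$, and it dominates all the $O(T^4)$ terms.

We insert (10) and (12) into (9) and maximize pointwise. The maximum is at $\chi=-\frac49\epsilon^{-5}\omega^4\ln\omega/\mathcal D$. Letting $k_0\to0$ after $T\to0$, we obtain

$$
\kappa\simeq\frac49\,T^{-5/3}\int_k\frac{\omega^4\ln^2\omega}{\mathcal D(v)} .
\tag{13}
$$

Substituting $\omega^2=4(1-v^2)$ and $|dk|=2\,dv/\sqrt{1-v^2}$ gives Eq. (1).

Restricting the trial functions gives a lower bound on $\kappa$, so we must check that nothing is gained by freeing $\psi$ near $k=0$. For $|k|\lesssim\epsilon$, assumption 1 says that a departure from $\psi=uk$ relaxes at a rate of order $\epsilon$. For example, a step $\Delta$ in $\psi$ across this region costs $M\sim T^2\Delta^2$, far more than (12). These modes thus follow a common drift $u$.

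For $\epsilon\ll|k|<k_0$, the golden rule makes $M$ a sum of non-negative terms. Keep only the transfers $|q|\lesssim\epsilon$, for which the steps leading to (12) still hold with $|v|\simeq1$. By assumption 1 they give $M\ge CT^2\epsilon^5\int dk\,\chi^2/k^4$ with $C>0$. The whole region can then add at most a constant times

$$
\epsilon^{-5}\int_0^{k_0}dk\,k^4\ln^2k
$$

to $\kappa$. This is a vanishing fraction of (13) as $k_0\to0$.

It remains to show that $0<A<\infty$. We use only the weak coupling of (4) at short distances, together with causality.

At large $q$ and fixed $|\nu/q|<1$, $S$ comes from the product of a free right-moving wave and a free left-moving wave. Their wave numbers are $p,p'=(q\pm\nu)/2$, and their spectra are $1/2p^2$ and $1/2p'^2$. Therefore

$$
S\simeq\frac1{2p^2p'^2}=\frac8{(q^2-\nu^2)^2},\qquad
\frac12\int_{|q|>\Lambda}\frac{dq}{2\pi}\,q^2S(q,vq)\simeq\frac4{\pi\Lambda(1-v^2)^2}.
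\tag{14}
$$

So (7) converges at large $q$. Since $S\ge0$, $\mathcal D$ is also bounded away from zero on compact subsets of $(-1,1)$.

Near $v=1$, the dominant wave numbers are $q\sim|1-v|^{-1}$. One factor of $\Phi$ is then a free right-moving wave, which samples the other factor along a null line. Causality allows us to use (5) on that line, giving

$$
S(q,\nu)\simeq\frac2{q^2}\,s(\nu-q),\qquad s(y)=\sum_n\frac{2E_na_n}{y^2+E_n^2}.
\tag{15}
$$

Since $\int s\,dy/2\pi=c/2$, Eq. (7) yields

$$
\mathcal D(v)\simeq\frac c{1-v^2}\qquad(|v|\to1^-).
\tag{16}
$$

Equations (14) and (16) show that $A<\infty$.

For $A>0$ we need $\mathcal D$ to be finite on a set of positive measure. This follows from a sum rule. Restrict (7) to $|q|<\Lambda$, call the result $\mathcal D_\Lambda$, and define

$$
\lambda_1=\frac2c\sum_na_n\ln E_n,\qquad \lambda_2=\frac1c\sum_nE_nb_n\ln E_n .
$$

Integrating over all real $v$ amounts to integrating over all frequencies. By (5) and (6), for large $\Lambda$,

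$$
\int_{-\infty}^\infty dv\,\mathcal D_\Lambda
=\int_0^\Lambda dq\sum_n\frac{2qE_nb_n}{q^2+E_n^2}\simeq2c\,(\ln\Lambda-\lambda_2).
\tag{17}
$$

We now subtract the contributions of $|v|\simeq1$ and $|v|>1$. By (15), each of the two windows $|1\mp v|<\eta$, with $\Lambda^{-1}\ll\eta\ll1$, contributes

$$
2\int\frac{dy}{2\pi}\,s(y)\ln\frac{\Lambda\eta}{|y|}=c\,(\ln\Lambda\eta-\lambda_1).
$$

For $|v|>1$ the ray is spacelike. Away from the origin, the integrand of (7) is minus the second derivative of the static function in (5). That function has slope $-c$ at $X=0^+$, so this part contributes $-c/|v|$.

At the origin, the correlation function has the free-field singularity $-\frac c2(|X-\tau|+|X+\tau|)$. This contributes $\frac c2(|v-1|^{-1}+|v+1|^{-1})$. Together they give $\mathcal D=c/[|v|(v^2-1)]$, whose integral over $|v|>1+\eta$ is $-c\ln2\eta$.

Finally, the integral of $c/(1-v^2)$ over $|v|<1-\eta$ is $c\ln(2/\eta)$. When these pieces are subtracted from (17), both cutoffs cancel and

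$$
\int_{-1}^1dv\,\Big[\mathcal D(v)-\frac c{1-v^2}\Big]=-2c\,(\lambda_2-\lambda_1).
\tag{18}
$$

Thus $\mathcal D$ is locally integrable in $(-1,1)$, and $A>0$. This completes the derivation of (1).

These formulas can be checked by replacing $\Phi$ with a free field of mass $m$, for which $c=1/m$. With $e_p=\sqrt{p^2+m^2}$, Wick's theorem gives

$$
\mathcal D_G(v)=\pi\int\frac{dp\,dp'}{(2\pi)^2}\,\frac{(p-p')^2}{e_p^2e_{p'}^2}\,
\delta\big(v(p-p')-e_p+e_{p'}\big).
\tag{19}
$$

Put $p,p'=m\sinh(\vartheta\pm\beta)$. The delta function sets $\tanh\vartheta=v$, and

$$
\mathcal D_G(v)=\frac{\cosh^3\vartheta}{\pi m}\int\frac{d\beta\,|\sinh\beta|}{\cosh^2\vartheta+\sinh^2\beta}
=\frac{2c}\pi\,\frac{\arcsin v}{v\,(1-v^2)} .
\tag{20}
$$

This has the singularity (16). Inserted in the left side of (18), it gives $-2c\ln2$. That agrees with the right side, since $\lambda_1=\ln m$ and $\lambda_2=\ln2m$ for a free field.

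The prefactor of (12) can be checked against the Boltzmann quadratic form, Eq. (4.1) of [4]. In our units that form is

$$
\frac{9\pi T^4}{16}\int_{k_1,\dots,k_4}2\pi\delta(k_1+k_2-k_3-k_4)\,
\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,
\frac{(\psi_1+\psi_2-\psi_3-\psi_4)^2}{(\omega_1\omega_2\omega_3\omega_4)^2}.
$$

There are four ways to make one incoming and one outgoing phonon soft. In each, the bracket has magnitude $|(p-p')\chi|$. Their sum reproduces (12) with the function (19), for a lattice mass $\epsilon m$. It diverges as the inverse of that mass, which is why the $T^{-2}$ law does not extend to the massless chain.

The free-field form also provides an estimate of the amplitude. With $v=\sin\alpha$, Eqs. (1) and (20) give

$$
A_G=\frac{32}{9c}\int_{-\pi/2}^{\pi/2}d\alpha\,\frac{\sin\alpha}\alpha\,\cos^6\alpha\,\ln^2(2\cos\alpha)\approx1.5 ,
\tag{21}
$$

where the integral is about $0.38$ and the quartic oscillator has $c\approx0.91$. This approximation is uncontrolled, but (18) gives one measure of it. The lowest levels [12] give $\lambda_2-\lambda_1\approx\ln(E_2/E_1)\approx0.85$, against $0.69$ for a free field.

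The estimate $1.5\,T^{-5/3}$ has no fitted parameter. It equals the fit $2.83\,T^{-1.35}$ of [1] near $T=0.13$, and is about twice that fit at $T=0.01$. The simulations of [2] cover $0.01\le T\le10$, where $\epsilon>0.2$, and hard collisions alone correct (12) at relative order $\epsilon$. We therefore interpret $1.35$ as an effective exponent for that range.

## 4. Strong Thermal Gradients: $T_1\ll T_2$

The same separation of scales applies far from equilibrium, as long as both temperatures are small. The soft field equilibrates over distances of order $\epsilon^{-1}$, much shorter than the mean free path $\epsilon^{-5}$. It is therefore locally thermal even when the hard phonons are not. Its state is $\exp[-(H-u\mathcal P)/\theta]$, where $\mathcal P$ is the field momentum and $\theta(x)$, $u(x)$ are to be determined.

A hard phonon feels the force $-3\,\partial\sigma^2/2\omega$. Let $\Gamma=(1-u^2)^{-1/2}$. In the rest frame of the soft field, the temperature is $\Gamma\theta$ and a transfer $(q,vq)$ has wave number $\Gamma(1-uv)q$. Since $\sigma^2$ is a Lorentz scalar, (7) gives the diffusion constant in wave number,

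$$
D=\frac9{4\omega^2}\,\frac{(\Gamma\theta)^{5/3}}{\Gamma^3(1-uv)^3}\;
\mathcal D\!\left(\frac{v-u}{1-uv}\right).
\tag{22}
$$

Let $n(x,k,t)$ be the phonon occupation number. By detailed balance, the net rate for $k\to k+q$ in the classical limit is proportional to

$$
n_k-n_{k+q}-\frac{(v-u)\,q}{\theta}\,n_kn_{k+q}.
$$

Expanding in $q$ yields an equation of the Kompaneets type [13],

$$
\partial_tn+v\,\partial_xn+\partial_kF=0,\qquad
F=-D\Big[\partial_kn+\frac{v-u}\theta\,n^2\Big].
\tag{23}
$$

The soft field does not conserve phonon number, so $1/n\to0$ as $|k|\to0$. It holds only a fraction $O(\epsilon)$ of the energy and momentum, so it can absorb neither at leading order. Hence

$$
\int_kF=0,\qquad\int_kvF=0 .
\tag{24}
$$

These two conditions determine $u$ and $\theta$ and close the system.

For a small steady gradient, $n\simeq T/\omega$ and (23) gives $\partial_kF=-(v/\omega)\nabla T$. Equation (24) fixes the integration constant, so $F=-\nabla T\ln\omega$. Write $n=T/\omega+(T/\omega)^2\psi$. Then $F=-D(T/\omega)^2(\psi'-u/T)$, and the heat flux is

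$$
j=\int_k\omega v\,n=-T^2\int_k\psi'\ln\omega=-\nabla T\int_k\frac{\omega^2\ln^2\omega}D .
$$

This reproduces (13).

Equations (22)–(24) are invariant under $(n,\theta)\to\lambda(n,\theta)$ together with $(x,t)\to\lambda^{-5/3}(x,t)$. Consider a chain of length $L$ between linear baths, such as Langevin baths of fixed friction. The steady flux must then have the scaling form

$$
j=T_1\,f\big(LT_1^{5/3},\,T_2/T_1\big).
\tag{25}
$$

The relative distortion of $n$ found above is of order $T^{-8/3}|\nabla T|\sim|j|/T$. Where this is small, Fourier's law holds locally, and integrating it gives

$$
T(x)^{-2/3}=\Big(1-\frac xL\Big)T_1^{-2/3}+\frac xL\,T_2^{-2/3},\qquad
|j|=\frac{3A}{2L}\big(T_1^{-2/3}-T_2^{-2/3}\big).
\tag{26}
$$

This is the profile formula of [1], with the exponent now derived. The distortion is largest at the cold end, where $|j|/T_1\le3A/(2LT_1^{5/3})$. So (26) holds whenever $LT_1^{5/3}\gg1$, however large $T_2/T_1$ is. Linear response fails when $LT_1^{5/3}$ falls to order one.

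In that regime $n$ is far from thermal. Nevertheless, $\pi_x$ is still a sum of weakly coupled hard waves with random phases, and the strongly coupled modes supply only a fraction $O(\epsilon)$ of $\langle\pi_x^2\rangle$. The normalized higher cumulants of $\pi_x$ therefore vanish as $T\to0$. These cumulants were used in [1] to test local equilibrium. At low temperatures they can be small even when local equilibrium and linear response have both failed.

## 5. Discussions

Under the two assumptions of Section 1, the conductivity of the massless chain follows the law $A\,T^{-5/3}$. The exponent is fixed by the scaling (4) and needs no approximation to the strongly coupled dynamics.

The result also addresses the relation between the lattice and continuum theories, which was left open in [1]. With lattice spacing $a$, continuum coupling $\tilde g$ and continuum temperature $\tilde T$, one has $T=a^3\tilde g^2\tilde T$. The conductivity thus diverges in the continuum limit as $A\,a^{-5}(\tilde g^2\tilde T)^{-5/3}$.

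The derivation extends to the potential $\phi^r/r$ for even $r\ge4$. The soft scale becomes $\epsilon=T^{(r-2)/(r+2)}$, and $3\sigma^2$ in (11) is replaced by $(r-1)\sigma^{r-2}$, which is again of order $\epsilon^2$. The diffusion rate remains of order $\epsilon^5$, against $\epsilon^6$ for collisions among hard phonons. Hence $\gamma=5(r-2)/(r+2)$, in place of the value $4(r-2)/(r+2)$ of [3].

The mechanism is specific to one spatial dimension. In $d$ dimensions, soft pairs at scale $p$ contribute $T^2p^{2d-3}$ to the diffusion constant, which is dominated by small $p$ only for $d=1$. For the (3+1)-dimensional theory of [1], this counting points to the ordinary $T^{-2}$ law, although we have not analyzed that case further.

Several problems remain. The function $\mathcal D(v)$ can be measured in an equilibrium simulation over times of order $T^{-1/3}$, much shorter than the time $T^{-5/3}$ needed to measure $\kappa$. Such a measurement would determine $A$, with (16) and (18) as checks. The first correction to (1) is needed for a precise comparison with existing data. A mathematical proof would require control of the ergodic properties of the continuum theory, which is not available at present.
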